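\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hR}{\hat R_n}
\newcommand{\hlam}{\hat{\boldsymbol{\lambda}}_n}
\newcommand{\nH}[1]{\|#1\|_{\HH}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
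\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1:}\ }

\title{First-order asymptotic expansions for multiple eigenvalues in the crushed ice problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet eigenvalues of a uniformly elliptic operator on a bounded open subset of $\R^d$, $d\ge2$, from which $n$ independent small holes of total capacity of order one are removed.
Near a limiting eigenvalue of any multiplicity, we show that they agree, up to $o(n^{-1/2})$ in mean square, with the eigenvalues of a deterministic matrix plus an explicit empirical average.
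This removes the simplicity assumption from the central limit theorem of Biskup and Fukushima, and it covers variable coefficients and holes of arbitrary shape.
For the Laplacian with spherical holes, we bound the deterministic matrix and compute its leading term for $d\ge5$.
Dimension six is critical: a multiple eigenvalue splits like the spectrum of a centered Gaussian matrix for $d\le5$, like that of a shifted Gaussian matrix for $d=6$, and deterministically to leading order for $d\ge7$, unless the computed term is degenerate.
\end{abstract}

\tableofcontents

\section{Introduction}

Perforated domains are a basic model for media that contain many small absorbers.
They describe a liquid cooled by crushed ice, diffusion among traps, and a quantum particle among hard scatterers.
In each case, the low-lying Dirichlet eigenvalues give the decay rates or the energy levels.

Suppose that $n$ holes are placed independently and shrunk so that their total capacity stays of order one.
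The eigenvalues then converge to those of the unperforated operator with an added potential, the density of capacity.
This law of large numbers goes back to Kac [1974], Rauch and Taylor [1975] and Papanicolaou and Varadhan [1980].
For the deterministic theory, see Cioranescu and Murat [1982] and Marchenko and Khruslov [2006].

Gaussian fluctuations around the limit were found in dimension three by Figari et al.\ [1985] and Ozawa [1990], and for a related lattice model by Biskup et al.\ [2016].
Most recently, Biskup and Fukushima [2026] proved a central limit theorem for the crushed ice eigenvalues with spherical holes, assuming that the limiting eigenvalue is simple.

Multiple eigenvalues are left open in that work, and its Section~1.3 explains why.
A group of nearby eigenvalues reacts to a new hole as a block.
The reaction is understood when the eigenvalues in the group coincide (Flucher [1995]), but in a randomly perforated domain they are only close to each other.
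The same section asks how much of the argument extends to operators in divergence form with reasonably smooth coefficients.

This paper treats both questions.
Theorem~\ref{thm:main} gives a first-order expansion of every eigenvalue in a cluster, for all multiplicities and all $d\ge2$.
The domain is any bounded open set, the holes may have arbitrary random shapes, and the coefficients need only be measurable (continuous if $d=2$).
The expansion contains a deterministic matrix, the bias, which Theorem~\ref{thm:bias} analyzes for the Laplacian with spherical holes.

Multiplicity changes the form of the answer.
The limit law is in general not Gaussian, and it depends on the dimension, because the bias also splits the eigenvalue.
For $d\ge5$ the bias has order $n^{-2/(d-2)}$, which equals the order $n^{-1/2}$ of the noise when $d=6$.
Multiple eigenvalues occur in the most common examples: on a ball with uniformly distributed spherical holes, the second limiting eigenvalue already has multiplicity $d$.

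The main idea comes from a different subject.
Bae and Polonik [2026] meet the same obstacle for graph Laplacians, where a bias splits a multiple eigenvalue into a cluster with unknown inner gaps.
They expand the sum of the cluster about a deterministic counterpart.
The remainder then involves only the distance from the cluster to the rest of the spectrum, and the linear term comes from a Hoeffding projection.
We make two changes to this method.
First, a sum forgets the individual eigenvalues, so we attach to the cluster two small matrices that determine them exactly.
Second, the quadratic remainder is too large to discard when $d\ge6$, so we keep its mean in the centering and bound only its variance.

Several other ingredients are classical.
The two matrices form an effective Hamiltonian in the sense of des Cloizeaux [1960], and limit laws given by spectra of Gaussian matrices appear in Anderson [1963].
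Our bias calculation uses the method of reflections, written with orthogonal projections as in H\"ofer and Vel\'azquez [2018].

Section~\ref{sec:prelim} fixes notation and recalls standard facts, and Section~\ref{sec:main} states the results.
Sections~\ref{sec:conv}--\ref{sec:bias} contain the proofs.
A scaling lemma and the computation for one example are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\head{Basic notation}
$B(x,t)$ is the open ball in $\R^d$, and $\omega$ is the area of the unit sphere.
We write $\|\cdot\|_p$ for $L^p$ norms, $\ip{f}{f'}=\int ff'$, and $\|\cdot\|$ for operator norms.
The symbol $\Rightarrow$ denotes convergence in law.
Constants $C,c>0$ may depend on the model and on the eigenvalue under study, but not on $n$ or on the positions of the holes.
All statements are for sufficiently large $n$.

\head{Matrix analysis}
For a symmetric matrix $M$, $\spec(M)$ is the vector of its eigenvalues in non-decreasing order.
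By Weyl's inequality, each coordinate of $\spec$ is $1$-Lipschitz in the operator norm.
The same holds for the ordered eigenvalues of compact non-negative operators.
If the spectra of the two diagonal blocks of a symmetric matrix are at distance $\gamma>0$, then deleting the off-diagonal block $M'$ moves each coordinate of $\spec$ by at most $\|M'\|^2/\gamma$ (Mathias [1998]).

\head{Dirichlet problems}
Let $D\subset\R^d$, $d\ge2$, be a non-empty bounded open set.
Let $A$ be a measurable field of symmetric matrices on $\R^d$ whose eigenvalues lie in a fixed compact subset of $(0,\infty)$.
Functions in $\HH=H^1_0(D)$ are extended by zero and taken quasi-continuous, and equalities on compact sets are meant quasi-everywhere.
For compact $K$ and bounded $W\ge0$, put
\[
\HH_K=H^1_0(D\setminus K)=\{u\in\HH:u=0\text{ on }K\},\qquad
\cE_W(u,v)=\int A\nabla u\cdot\nabla v+Wuv .
\]
We abbreviate $\cE_W(u)=\cE_W(u,u)$ and $\cE=\cE_0$.
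For $f\in L^2(D)$, let $R^W_Kf\in\HH_K$ solve $\cE_W(R^W_Kf,\psi)=\ip f\psi$ for all $\psi\in\HH_K$.
Set $G=R^0_\emptyset$, and let $g(t)=t^{2-d}$ if $d\ge3$ and $g(t)=\log(2+1/t)$ if $d=2$.
The following facts are standard; see Littman et al.\ [1963], Gilbarg and Trudinger [2001, Chapter~8] and Fukushima et al.\ [2011, Chapter~2].
\begin{enumerate}[(P1)]
\item $G$ is compact on $L^2(D)$. We have $0\le R_K^W\le G$ as quadratic forms, and $|R^W_Kf|\le G|f|$ pointwise.
\item $G$ has a kernel with $0\le G(x,y)\le Cg(|x-y|)$. Hence $\|R^W_Kf\|_\infty\le C\|f\|_d$, and $\|(R^W_K)^Nf\|_\infty\le C\|f\|_2$ for an integer $N=N(d)$.
\item There is $\alpha>0$ such that if $-\dv A\nabla u=f$ in $B(x,t)$ and $t'<t\le1$, then the oscillation of $u$ on $B(x,t')$ is at most $C(t'/t)^\alpha(\|u\|_\infty+\|f\|_\infty)$.
\item For compact $K\subset D$, the capacity $\capa(K)=\min\{\cE(h):h\in\HH,\ h=1\text{ on }K\}$ is attained at a function $0\le h_K\le1$. This function is the Green potential of a positive measure on $K$ of mass $\capa(K)$.
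\end{enumerate}
For $d\ge3$, $\dot H^1$ is the completion of $C_c^\infty(\R^d)$ in the norm $\|\nabla\cdot\|_2$.

\head{Concentration}
Let $Y$ be a function of $n$ independent variables, and let $Y_i$ be any function of all of them but the $i$-th.
The Efron--Stein inequality states that $\Var Y\le\sum_i\E(Y-Y_i)^2$.
If $|Y-Y_i|\le C/n$ for all $i$, McDiarmid's inequality gives $\Pb(|Y-\E Y|>t)\le2e^{-cnt^2}$.
See Boucheron et al.\ [2013].

\section{Main results}\label{sec:main}

\subsection{Setting}

The following assumption is always in force.

\begin{assumption}\label{ass:A}
The pairs $(X_i,S_i)$ are i.i.d.
The point $X_i$ has a bounded density $\rho$ on $D$, and $S_i$ is a random compact subset of the closed unit ball.
The holes are $K_i=X_i+rS_i$, where $r=r_n\to0$ and, for some $\beta\in(0,\infty)$,
\[
nr^{d-2}\to\beta\quad(d\ge3),\qquad n/\log(1/r)\to\beta\quad(d=2).
\]
If $d=2$, then $A$ is continuous.
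\end{assumption}

The rescaled capacity of the $i$-th hole converges to the bounded random variable
\[
\kappa_i=\begin{cases}
\beta\min\big\{\int_{\R^d}A(X_i)\nabla h\cdot\nabla h:\ h\in\dot H^1,\ h=1\text{ on }S_i\big\},&d\ge3,\\[3pt]
2\pi\beta\sqrt{\det A(X_i)}\ \one\{S_i\text{ is not polar}\},&d=2;
\end{cases}
\]
see Lemma~\ref{lem:cap}.
Put $V(x)=\rho(x)\,\E[\kappa_1\mid X_1=x]$.
The limiting operator is $H=-\dv A\nabla+V$ with Dirichlet conditions on $D$.
Its eigenvalues are $\lambda_1\le\lambda_2\le\cdots$, with real orthonormal eigenfunctions $\phi_k$, which are bounded by (P2).

Let $\cK_n=K_1\cup\dots\cup K_n$.
We denote by $\hat\lambda_{1,n}\le\hat\lambda_{2,n}\le\cdots$ the Dirichlet eigenvalues of $-\dv A\nabla$ on $D\setminus\cK_n$.
Their reciprocals are the non-zero eigenvalues of $\hR=R^0_{\cK_n}$.
Likewise, $R=R^V_\emptyset$ is the inverse of $H$.

Fix an eigenvalue $\lambda$ of $H$, and put
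\[
\cJ=\{k:\lambda_k=\lambda\},\quad m=|\cJ|,\quad \mu=1/\lambda,\quad
\Phi=(\phi_k)_{k\in\cJ},\quad \hlam=(\hat\lambda_{k,n})_{k\in\cJ}.
\]
We write $\one$ for the vector of ones in $\R^m$.

\subsection{First-order asymptotic expansions of eigenvalues}

The leading random term is the $m\times m$ matrix
\[
\Xi_n=\frac1{\sqrt n}\sum_{i=1}^n\Big(\kappa_i\Phi(X_i)\Phi(X_i)^\top-\int V\Phi\Phi^\top\Big).
\]
Its summands are bounded, centered and i.i.d.
Hence $\Xi_n\Rightarrow\Xi$, where $\Xi$ is the centered Gaussian symmetric matrix with the same covariance as $\kappa_1\Phi(X_1)\Phi(X_1)^\top$.
The next theorem is proved in Section~\ref{sec:proofmain}.

\begin{theorem}\label{thm:main}
There are deterministic symmetric $m\times m$ matrices $B_n\to0$, defined in \eqref{eq:Bn}, such that
\[
n\,\E\,\Big|\hlam-\lambda\one-\spec\big(B_n+n^{-1/2}\Xi_n\big)\Big|^2\longrightarrow0 .
\]
\end{theorem}

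The theorem assumes nothing about the gaps between the eigenvalues of $B_n$, and it identifies every possible limit law.
To describe these laws, write $b_n=\spec(B_n)$ and $B_n=O_n\diag(b_n)O_n^\top$ with $O_n$ orthogonal.
Every subsequence has a further subsequence along which
\begin{equation}\label{eq:subseq}
O_n\to O,\qquad \sqrt n\,(b_{n,k+1}-b_{n,k})\to\gamma_k\in[0,\infty]\quad(1\le k<m).
\end{equation}
Split $\{1,\dots,m\}$ into intervals by cutting between $k$ and $k+1$ whenever $\gamma_k=\infty$.
For such an interval $I$, let $c_I=(\sum_{l\in I,\,l<k}\gamma_l)_{k\in I}$.
Define a random vector $Z\in\R^m$ by
\[
Z_I=\spec\big(\diag(c_I)+(O^\top\Xi O)_{I\times I}\big).
\]

\begin{corollary}\label{cor:weak}
\begin{enumerate}[(a)]
\item We always have $\sqrt n\sum_{k\in\cJ}(\hat\lambda_{k,n}-\E\hat\lambda_{k,n})\Rightarrow\tr\Xi$.
\item Along any subsequence satisfying \eqref{eq:subseq}, $\sqrt n(\hlam-\E\hlam)\Rightarrow Z-\E Z$.
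\item Suppose that a group of isometries preserves $D$, $\cE$ and, for every $n$, the law of $K_1$. If it acts irreducibly on the eigenspace of $\lambda$, then $\sqrt n(\hlam-\E\hlam)\Rightarrow\spec(\Xi)-\E\spec(\Xi)$.
\end{enumerate}
These limits hold jointly for finitely many eigenvalues $\lambda$.
\end{corollary}

\begin{remark}\label{rem:simple}
For $m=1$, part (a) is a central limit theorem with variance $\Var(\kappa_1\phi_k(X_1)^2)$.
It extends the case of a simple eigenvalue to operators in divergence form.
Part (c) applies, in every dimension, to the second eigenvalue of the Laplacian on a ball with uniformly distributed spherical holes.
\end{remark}

\begin{remark}\label{rem:nongauss}
If $m\ge2$ and $V>0$ a.e., then $\spec(\Xi+M)$ is not a Gaussian vector for any deterministic symmetric $M$.
Indeed, its consecutive differences are non-negative, so they would have to be constant.
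The traceless part of $\Xi$ would then be bounded, hence zero.
Consequently, the traceless part of $\kappa_1\Phi(X_1)\Phi(X_1)^\top$ would be a.s.\ constant.
For $m\ge2$, this determines $\sqrt{\kappa_1}\Phi(X_1)$ up to sign.
Some unit vector $a$ would therefore satisfy $\int V(a\cdot\Phi)^2=0$, which is impossible.
\end{remark}

\subsection{Asymptotic expansion of the bias}

We now specialize to the classical crushed ice model.

\begin{assumption}\label{ass:B}
$A$ is the identity and $S_i$ is the closed unit ball $S$.
The set $D$ satisfies a uniform exterior ball condition; for example, it is convex or has $C^{1,1}$ boundary.
The radius is $r=(\beta/n)^{1/(d-2)}$ if $d\ge3$, and $r=e^{-n/\beta}$ if $d=2$.
\end{assumption}

Here $\kappa_i=\kappa$ is constant, with $\kappa=(d-2)\omega\beta$ for $d\ge3$ and $\kappa=2\pi\beta$ for $d=2$, and $V=\kappa\rho$.
Put
\[
\e_n=\frac1n\quad(d\le3),\qquad \e_n=\frac{\log n}n\quad(d=4),\qquad \e_n=r^2\quad(d\ge5).
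\]
For $d\ge5$, let $h^\infty_K\in\dot H^1$ be the Newtonian equilibrium potential of a compact set $K$, and define
\[
\Theta(\xi)=\big\|\nabla\big(h^\infty_{S\cup(S+\xi)}-h^\infty_S-h^\infty_{S+\xi}\big)\big\|_2^2,\qquad
\theta_d=\frac1d+\frac1{2(d-2)^2\omega^2}\int_{\R^d}\Theta(\xi)\,d\xi .
\]
The integral measures the interaction of two holes.
We show in the proof of Lemma~\ref{lem:many} that it is finite.
The following theorem is proved in Section~\ref{sec:proofbias}.

\begin{theorem}\label{thm:bias}
Under Assumption~\ref{ass:B}, $\|B_n\|\le C\e_n$.
If $d\ge5$, then $r^{-2}B_n\to B$, where
\begin{equation}\label{eq:B}
B_{kl}=\int_D\bigg\{\frac V{d-2}\nabla\phi_k\cdot\nabla\phi_l
+\Big(\theta_dV^2-\frac{d-2}{d(d-4)}\lambda V\Big)\phi_k\phi_l\bigg\},\qquad k,l\in\cJ .
\end{equation}
\end{theorem}

The quantity $\sqrt n\,\e_n$ tends to zero for $d\le5$, equals $\sqrt\beta$ for $d=6$, and diverges for $d\ge7$.
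Theorems~\ref{thm:main} and \ref{thm:bias}, together with Corollary~\ref{cor:weak}(b), therefore give three regimes.

\begin{corollary}\label{cor:dim}
Under Assumption~\ref{ass:B}, the following hold.
\begin{enumerate}[(a)]
\item If $2\le d\le5$, then $\sqrt n(\hlam-\lambda\one)\Rightarrow\spec(\Xi)$.
\item If $d=6$, then $\sqrt n(\hlam-\lambda\one)\Rightarrow\spec(\Xi+\sqrt\beta B)$.
\item If $d\ge7$, then $r^{-2}(\hlam-\lambda\one)\to\spec(B)$ in mean square.
If moreover $B$ has distinct eigenvalues, with correspondingly ordered unit eigenvectors $o_1,\dots,o_m$, then $\sqrt n(\hlam-\E\hlam)$ converges in law to the Gaussian vector $(o_k^\top\Xi o_k)_{k\le m}$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:examples}
On a disk with constant $\rho$, the eigenfunctions of a double eigenvalue are $f(|x|)\cos k\vartheta$ and $f(|x|)\sin k\vartheta$ in polar coordinates.
The two free entries of the traceless part of $\Xi$ are then independent with equal variance, so the rescaled gap has a Rayleigh limit.

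Appendix~\ref{app:example} constructs, for every $d\ge5$, a box with a positive density and a double eigenvalue for which $B$ has distinct eigenvalues.
In that family the fluctuations are not Gaussian for $d=5,6$, and they are Gaussian for $d\ge7$.
In particular, part (a) does not extend beyond $d=5$.
\end{remark}

\subsection{Discussion}

Two points are not settled here.

\head{Degenerate bias}
Suppose that $d\ge7$, that $B$ has a repeated eigenvalue, and that Corollary~\ref{cor:weak}(c) does not apply.
Theorem~\ref{thm:main} and Corollary~\ref{cor:weak}(a),(b) still hold.
However, the numbers $\gamma_k$ then depend on terms of $B_n$ of order $o(r^2)$, which we do not compute.
Constant densities need such terms, since \eqref{eq:B} is then a multiple of the identity.
Outside Assumption~\ref{ass:B}, we give no rate for $B_n$.

\head{Other scalings}
We use that each hole has capacity $O(1/n)$.
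Unbounded random radii and a diverging total capacity are not covered.

\subsection{Outline of proofs}

In Section~\ref{sec:conv}, we compute the response of the resolvent to one additional hole, uniformly over the holes already present.
Exchanging holes for small potentials one at a time then gives $\hR\to R$ in norm.

In Section~\ref{sec:first}, we linearize the matrix elements of $F(\hR)$ for smooth $F$.
Two choices of $F$ determine the eigenvalues of the cluster.
Both functions vary only on the scale of the outer gap, so the inner gaps never appear.

In Section~\ref{sec:bias}, we expand the mean resolvent at three real points into a one-hole term and a two-hole term.
Positivity of the spectral measure transfers this expansion to $B_n$.

\section{Spectral convergence of perforated operators}\label{sec:conv}

Put $\ell=2r$ if $d\ge3$ and $\ell=\sqrt r$ if $d=2$.
Let $\chi$ equal one on $B(0,r)$ and zero outside $B(0,\ell)$.
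In between, let it be affine in $|y|$ if $d\ge3$ and affine in $\log|y|$ if $d=2$.
Write $\chi_x=\chi(\cdot-x)$.
Then
\begin{equation}\label{eq:chi}
\int|\nabla\chi|^2\le C/n,\qquad \ell^{d-1}\le C/n,\qquad n\ell^d\to0 .
\end{equation}

We also use the scales $t=n^{-1/(d-1/2)}$ and $t'=n^{-1/(d-1)}$.
They satisfy $\ell\ll t'\ll t$, $nt^d\to0$ and $g(t'/2)/n\to0$.
Suppose that $K\subset\bar B(x,r)$ and $B(x,t)\subset D$.
Then $\capa(K)\le\cE(\chi_x)\le C/n$.
By (P2) and (P4), $h_K\le\eta:=Cg(t'/2)/n$ outside $B(x,t')$.
Thus $h=(h_K-\eta)_+/(1-\eta)$ satisfies
\begin{equation}\label{eq:trunc}
h=1\text{ on }K,\qquad h=0\text{ outside }B(x,t'),\qquad \cE(h)\le(1-\eta)^{-2}\capa(K).
\end{equation}

The proof of the next lemma is in Appendix~\ref{app:blow}.

\begin{lemma}\label{lem:cap}
Almost surely, $n\capa(K_1)\to\kappa_1$. In particular, $\kappa_1\le C$.
\end{lemma}

\subsection{Response to one hole}

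In this subsection, $\cK$ and $K$ are compact, $0\le W\le\|V\|_\infty$, and
\[
T=R^W_\cK-R^W_{\cK\cup K}.
\]
Let $a\in L^d(D)$ be real and $u=R^W_\cK a$.
Then $R^W_{\cK\cup K}a$ is the $\cE_W$-orthogonal projection of $u$ onto $\HH_{\cK\cup K}$.
Therefore
\begin{equation}\label{eq:min}
\ip a{Ta}=\min\{\cE_W(w):w\in\HH_\cK,\ w=u\text{ on }K\}.
\end{equation}
If $h\in H^1(\R^d)$ is bounded and equals one on $K$, then $w=uh$ is admissible.
Testing the equation for $u$ with $uh^2$ gives
\begin{equation}\label{eq:gs}
\ip a{Ta}\le\cE_W(uh)=\int u^2A\nabla h\cdot\nabla h+\int auh^2 .
\end{equation}

\begin{lemma}\label{lem:bound}
If $K$ lies in a closed ball of radius $r$, then $|\ip a{Tb}|\le Cn^{-1}\|a\|_d\|b\|_d$ for all $a,b\in L^d(D)$.
\end{lemma}

\begin{proof}
Take $h=\chi_x$ in \eqref{eq:gs}, where $x$ is the center of the ball.
By (P2), $\|u\|_\infty\le C\|a\|_d$, and by H\"older's inequality, $\int|a|\chi_x^2\le C\ell^{d-1}\|a\|_d$.
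Now \eqref{eq:chi} gives the claim for $a=b$.
Since $T\ge0$, the Cauchy--Schwarz inequality gives the general case.
\end{proof}

\begin{lemma}\label{lem:response}
Let $K=K_1$. Let $\cK$, $W$ and $a$ be deterministic, with $\|a\|_\infty\le1$ and with $\cK$ covered by $n$ closed balls of radius $r$.
Then, uniformly in $\cK$, $W$ and $a$,
\[
\E\big|n\ip a{Ta}-\kappa_1u(X_1)^2\big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Both terms are bounded by $C$.
The event $B(X_1,t)\subset D\setminus\cK$ fails with probability at most $\Pb(\dist(X_1,\partial D)\le t)+Cnt^d=o(1)$, so we may assume that it holds.
By (P3), $|u-u(X_1)|\le\eta':=C(t'/t)^\alpha$ on $B(X_1,t')$.

Every $w$ in \eqref{eq:min} satisfies $|w|\ge|u(X_1)|-\eta'$ on $K_1$.
Hence $\ip a{Ta}\ge(|u(X_1)|-\eta')_+^2\capa(K_1)$.
Conversely, inserting the function \eqref{eq:trunc} into \eqref{eq:gs} yields
\[
\ip a{Ta}\le(|u(X_1)|+\eta')^2(1-\eta)^{-2}\capa(K_1)+C(t')^d .
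\]
Since $n(t')^d\to0$, we obtain $n\ip a{Ta}=n\capa(K_1)u(X_1)^2+o(1)$ uniformly.
It remains to apply Lemma~\ref{lem:cap} and bounded convergence.
\end{proof}

\subsection{Convergence of resolvents}

The following form of the law of large numbers has the generality and the tail bound that we need.

\begin{proposition}\label{prop:norm}
For every $\delta>0$, there are $C,c>0$ such that $\Pb(\|\hR-R\|>\delta)\le Ce^{-cn}$.
\end{proposition}

\begin{proof}
We use Lindeberg's replacement method.
Fix a bounded function $a$.
Let $R_j$ be the resolvent with holes $K_1,\dots,K_j$ and potential $(1-j/n)V$, so that $R_0=R$ and $R_n=\hR$.
Let $R_j^\circ$ have the same potential as $R_j$ but only the first $j-1$ holes, and put $u_j=R_j^\circ a$.
Lemma~\ref{lem:response}, applied conditionally on these holes, gives
\[
\E\ip a{(R_j^\circ-R_j)a}=\frac1n\,\E\int Vu_j^2+o(1/n)
\]
uniformly in $j$.
The resolvent identity $R_j^\circ-R_{j-1}=n^{-1}R_j^\circ VR_{j-1}$ gives
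\[
\ip a{(R_j^\circ-R_{j-1})a}=\frac1n\int Vu_j^2+O(n^{-2}).
\]
Subtracting and summing over $j$, we find that $\E\ip a{\hR a}\to\ip a{Ra}$.
By Lemma~\ref{lem:bound} and McDiarmid's inequality, a fixed deviation of $\ip a{\hR a}$ from $\ip a{Ra}$ has exponentially small probability.

Let $\Pi$ project onto the span of finitely many leading eigenfunctions of $G$, which are bounded.
By (P1),
\[
\|\hR(I-\Pi)\|^2\le\|G\|\,\|(I-\Pi)G(I-\Pi)\|,
\]
and the same bound holds for $R$.
As $G$ is compact, we can fix $\Pi$ so that $\|\hR-\Pi\hR\Pi\|$ and $\|R-\Pi R\Pi\|$ are at most $\delta/3$ for every configuration.
The finitely many entries of $\Pi(\hR-R)\Pi$ are controlled by the first part and polarization.
\end{proof}

\begin{lemma}\label{lem:apriori}
For each $k$, we have $\hat\lambda_{k,n}\le C_k$ for every configuration of the holes.
\end{lemma}

\begin{proof}
Let $\psi$ range over the $L^2$-unit sphere of a fixed $k$-dimensional subspace of $C_c^\infty(D)$.
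The function $\psi(1-\max_i\chi_{X_i})$ belongs to $\HH_{\cK_n}$.
By \eqref{eq:chi}, its energy is at most $C_k$ and its $L^2$ norm is $1-o(1)$.
The claim follows from the min-max principle.
\end{proof}

\section{First-order asymptotic expansion for spectral clusters}\label{sec:first}

\subsection{Smooth functions of the resolvent}

\begin{lemma}\label{lem:wave}
For compact $K$ and $t\in\R$, we have $\|e^{itR^0_K}f\|_\infty\le C(1+|t|)^N\|f\|_\infty$.
\end{lemma}

\begin{proof}
Write $e^{itx}=\sum_{k<N}(itx)^k/k!+x^Nq_t(x)$, where $|q_t|\le|t|^N$ on $\R$.
By (P2), $R^0_K$ is bounded on $L^\infty$, and its $N$-th power maps $L^2$ to $L^\infty$.
By the spectral theorem, $q_t(R_K^0)$ has norm at most $|t|^N$ on $L^2$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $F\in C_c^\infty(\R)$ be real and $k,l\in\cJ$. Put $Y=\ip{\phi_k}{F(\hR)\phi_l}$. Then
\[
n\,\E\Big(Y-\E Y+\mu^2F'(\mu)\,n^{-1/2}(\Xi_n)_{kl}\Big)^2\longrightarrow0 .
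\]
\end{proposition}

\begin{proof}
\step{1. Removing one hole}
Let $R'$ be the resolvent with holes $K_2,\dots,K_n$.
Put $Y'=\ip{\phi_k}{F(R')\phi_l}$ and $T=R'-\hR$.
Write $F(x)=\int\hat F(t)e^{itx}dt$ with $\hat F$ rapidly decreasing, and extend $\ip\cdot\cdot$ bilinearly to complex functions.
Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
Y'-Y=\int_\R\int_0^1it\hat F(t)\ip a{Tb}\,d\tau\,dt,\qquad
a=e^{i(1-\tau)t\hR}\phi_k,\quad b=e^{i\tau tR'}\phi_l .
\end{equation}
By Lemmas~\ref{lem:bound} and \ref{lem:wave},
\begin{equation}\label{eq:dom}
n|\ip a{Tb}|\le C(1+|t|)^{2N}.
\end{equation}

\step{2. Limit of the integrand}
Proposition~\ref{prop:norm} also applies to $n-1$ holes of radius $r_n$, since this model satisfies Assumption~\ref{ass:A} with the same $\kappa_i$.
So both $\hR$ and $R'$ converge to $R$ in norm, in probability.
Fix $t$ and $\tau$.
Then $a\to e^{i(1-\tau)t\mu}\phi_k$ and $b\to e^{i\tau t\mu}\phi_l$ in $L^2(D)$, in probability.
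These functions are uniformly bounded, so they also converge in $L^d(D)$.
By Lemma~\ref{lem:bound},
\[
n\ip a{Tb}-e^{it\mu}\,n\ip{\phi_k}{T\phi_l}\to0\quad\text{in probability.}
\]
By Lemma~\ref{lem:response}, applied conditionally on $K_2,\dots,K_n$, and by polarization,
\[
n\ip{\phi_k}{T\phi_l}-\kappa_1(R'\phi_k)(X_1)(R'\phi_l)(X_1)\to0\quad\text{in probability.}
\]
Finally, $X_1$ has a bounded density and is independent of $R'$, so
\[
\E|(R'\phi_k-\mu\phi_k)(X_1)|^2\le C\,\E\|R'-R\|^2\to0,
\]
and likewise for $\phi_l$.
Put $\zeta_i=\mu^2\kappa_i\phi_k(X_i)\phi_l(X_i)$.
We have shown that $n\ip a{Tb}\to e^{it\mu}\zeta_1$ in probability.
By \eqref{eq:duhamel}, \eqref{eq:dom}, Minkowski's inequality and dominated convergence,
\begin{equation}\label{eq:addone}
\E\big(n(Y'-Y)-F'(\mu)\zeta_1\big)^2\to0 .
\end{equation}

\step{3. Variance of the remainder}
Apply the Efron--Stein inequality to $Y+n^{-1}F'(\mu)\sum_i\zeta_i$.
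As the $i$-th comparison variable, use the same expression with the $i$-th hole and the term $\zeta_i$ removed.
By symmetry and \eqref{eq:addone}, the variance is at most $n\cdot o(n^{-2})$, which is the assertion.
\end{proof}

\subsection{Eigenvalues in a cluster}\label{sec:proofmain}

Fix a real $F_0\in C_c^\infty((0,\infty))$ that equals one near $\mu$ and whose support contains no other eigenvalue of $R$.
Put $F_1(x)=(1/x-\lambda)F_0(x)$, and define
\[
\hat\Gamma_n=\big(\ip{\phi_k}{F_0(\hR)\phi_l}\big)_{k,l\in\cJ},\qquad
\hat M_n=\big(\ip{\phi_k}{F_1(\hR)\phi_l}\big)_{k,l\in\cJ}.
\]
For $k\in\cJ$, the spectral theorem gives $\|(F(\hR)-F(\mu))\phi_k\|_2\le\|F'\|_\infty\|(\hR-\mu)\phi_k\|_2$.
Hence
\begin{equation}\label{eq:close}
\|\hat\Gamma_n-I\|+\|\hat M_n\|\le C\|\hR-R\| .
\end{equation}
In particular, $\Gamma_n:=\E\hat\Gamma_n\to I$ and $M_n:=\E\hat M_n\to0$.
We set
\begin{equation}\label{eq:Bn}
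B_n=\Gamma_n^{-1/2}M_n\Gamma_n^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:exact}
There is $\delta>0$ such that, if $\|\hR-R\|\le\delta$, then $\hat\Gamma_n\ge I/2$ and
\[
\hlam-\lambda\one=\spec\big(\hat\Gamma_n^{-1/2}\hat M_n\hat\Gamma_n^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:close}.
For small $\delta$, Weyl's inequality shows that $F_0(1/\hat\lambda_{k,n})$ equals one for $k\in\cJ$ and zero otherwise.
Let $\hat\phi_k$, $k\in\cJ$, be corresponding orthonormal eigenfunctions of $\hR$, and put $U=(\ip{\hat\phi_k}{\phi_l})_{k,l\in\cJ}$.
Then
\[
\hat\Gamma_n=U^\top U,\qquad \hat M_n=U^\top\diag(\hlam-\lambda\one)\,U .
\]
The matrix $U\hat\Gamma_n^{-1/2}$ is orthogonal, which proves the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $F_0'(\mu)=0$ and $\mu^2F_1'(\mu)=-1$.
By Proposition~\ref{prop:linear}, the quantities
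\[
E_1=\|\hat\Gamma_n-\Gamma_n\|,\qquad E_2=\|\hat M_n-M_n-n^{-1/2}\Xi_n\|
\]
are $o(n^{-1/2})$ in mean square.
The map $\Gamma\mapsto\Gamma^{-1/2}$ is Lipschitz on $\{\Gamma\ge I/2\}$, and $\hat M_n$ is bounded.
Thus, on the event of Lemma~\ref{lem:exact},
\[
\big\|\hat\Gamma_n^{-1/2}\hat M_n\hat\Gamma_n^{-1/2}-B_n-n^{-1/2}\Xi_n\big\|
\le C\big(E_1+E_2+\|\Gamma_n-I\|\,n^{-1/2}\|\Xi_n\|\big).
\]
The right-hand side is $o(n^{-1/2})$ in mean square, and Weyl's inequality transfers the bound to the eigenvalues.
The complementary event has probability at most $Ce^{-cn}$ by Proposition~\ref{prop:norm}.
On that event, the error is bounded by Lemma~\ref{lem:apriori} and by $n^{-1/2}\|\Xi_n\|\le C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Part (a) follows by summing the coordinates in Theorem~\ref{thm:main}.

For (b), put $\Psi_n(M)=\spec(\sqrt n\diag(b_n)+O_n^\top MO_n)-\sqrt n\,b_n$.
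By the theorem, $\sqrt n(\hlam-\lambda\one-b_n)-\Psi_n(\Xi_n)\to0$ in mean square.
The maps $\Psi_n$ are uniformly Lipschitz and vanish at zero.
Applying the bound of Mathias at each cut, we see that, for fixed $M$,
\[
\Psi_n(M)_I\to\spec\big(\diag(c_I)+(O^\top MO)_{I\times I}\big)-c_I .
\]
The Lipschitz bound makes this convergence locally uniform.
So $\Psi_n(\Xi_n)$ converges in law to $Z$ minus a constant vector.
It is bounded in mean square, so its mean converges as well.

In (c), the operators $\E F(\hR)$ commute with the group, and so does $R=\lim\E\hR$.
Hence the symmetric matrices $\Gamma_n$ and $M_n$ commute with an irreducible representation, and they are multiples of the identity.
Then so is $B_n$, and (b) applies with $O_n=I$ and all $\gamma_k=0$.

The joint statements follow because the matrices $\Xi_n$ of different clusters converge jointly.
\end{proof}

\section{Asymptotic expansion of the bias}\label{sec:bias}

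In this section, Assumption~\ref{ass:B} holds and $s\in\{0,1,2\}$.
Let $u$ be a real eigenfunction of $H$ for $\lambda$ with $\|u\|_2=1$.
The function $\Delta u=(V-\lambda)u$ is bounded in $D$.
By the exterior ball barrier and the interior gradient estimate, $u$ is Lipschitz on $\R^d$ and $C^1$ in $D$.
Our aim is to expand
\[
\tau_s=(\lambda+s)-(\lambda+s)^2\,\E\ip u{R^s_{\cK_n}u}.
\]

\subsection{Decomposition of the mean resolvent}

Equip $\HH$ with the norm $\nH y^2=\cE_s(y)$, and put $G_s=R^s_\emptyset$.
Let $Q_K$ be the orthogonal projection onto $\HH_K^\perp$.
Thus $Q_Ky$ is the element of least norm that equals $y$ on $K$.
We write $Q_x$ when $K=\bar B(x,r)$, and $\hat Q$ when $K=\cK_n$.
Set
\[
w_i=Q_{X_i}u,\qquad q=G_s(Vu),\qquad \bar w=n\,\E w_1,\qquad e=\bar w-q,\qquad v=u+q-\sum_{i=1}^nw_i .
\]

We first collect some elementary estimates.
Let $\bar h(y)=\min\{1,g(|y|)/n\}$ for $|y|\le\operatorname{diam}D$, and $\bar h(y)=0$ otherwise.
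Direct integration gives
\begin{equation}\label{eq:eps}
\ell^2+n\ell^d+\frac1n+n\int\bar h^2+\int g(|y|)\bar h(y)\,dy\le C\e_n .
\end{equation}
Let $\sigma_x$ be the uniform probability measure on $\partial B(x,r)$, and let $G_\infty$ be the fundamental solution of $-\Delta$.
The superharmonic function $h_x=(\kappa/n)G_\infty*\sigma_x$ equals one on $\bar B(x,r)$, and $|h_x|\le C\bar h(\cdot-x)$ on $D$.
For $d=2$, it becomes non-negative on $D$ after adding $C/n$.
The maximum principle therefore gives
\begin{equation}\label{eq:maxp}
|w_i|\le C\bar h(\cdot-X_i),\qquad |Q_{K_i\cup K_j}u|\le C\bar h(\cdot-X_i)+C\bar h(\cdot-X_j).
\end{equation}

We measure local energies by the quadratic form
\[
\cN_x(y)=\int\chi_x^2\big(|\nabla y|^2+y^2\big)+y^2|\nabla\chi_x|^2 .
\]
For $y\in\HH$, we have $\nH{Q_xy}^2\le\nH{\chi_xy}^2\le C\cN_x(y)$.
Since $u$ is Lipschitz, $\cN_x(u)\le C/n$, and so $\nH{w_i}^2\le C/n$.
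By \eqref{eq:chi} and Fubini's theorem, every $y\in\HH$ satisfies
\begin{gather}
\cN_x(y)\le C\big(\nH y^2+n^{-1}\|y\|_\infty^2\big),\label{eq:Nsup}\\
\E\,\cN_{X_1}(y)\le C\big(\ell^d\nH y^2+n^{-1}\|y\|_2^2\big)\le Cn^{-1}\nH y^2 .\label{eq:Nmean}
\end{gather}
Suppose that $z_x$ lies in the range of $Q_x$ for each $x$.
Then $\cE_s(z_x,\psi)=\cE_s(z_x,\chi_x\psi)$ for all $\psi\in\HH$.
By duality and \eqref{eq:Nmean},
\begin{equation}\label{eq:avg}
\nH{\E z_{X_1}}^2\le Cn^{-1}\,\E\nH{z_{X_1}}^2 .
\end{equation}
In particular, $\nH{\bar w}\le C$.

\begin{lemma}\label{lem:identity}
We have
\[
\tau_s=\Big(n\,\E\nH{w_1}^2-\int Vu^2\Big)+\E\nH{\hat Qv}^2-\nH e^2+\frac1n\nH{\bar w}^2 .
\]
\end{lemma}

\begin{proof}
The eigenvalue equation reads $u+q=(\lambda+s)G_su$.
Each $w_i$ is orthogonal to $\HH_{\cK_n}$, so $v-\hat Qv=(\lambda+s)R^s_{\cK_n}u$.
Therefore
\[
(\lambda+s)^2\ip u{R^s_{\cK_n}u}=\nH v^2-\nH{\hat Qv}^2 .
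\]
Put $\Sigma=\sum_iw_i-q$ and $c_n=n\,\E\nH{w_1}^2$, so that $v=u-\Sigma$.
Since $\cE_s(u,w_i)=\nH{w_i}^2$ and the $w_i$ are i.i.d.,
\[
\E\,\cE_s(u,\Sigma)=c_n-\int Vu^2,\qquad \E\nH\Sigma^2=\nH e^2+c_n-\frac1n\nH{\bar w}^2 .
\]
The identity now follows from $\nH u^2+\int Vu^2=\lambda+s$.
\end{proof}

\subsection{Contribution of single holes}

\begin{lemma}\label{lem:one}
We have $|n\,\E\nH{w_1}^2-\int Vu^2|+\nH e^2\le C\e_n$.
If $d\ge5$, then $\nH e^2=o(r^2)$ and
\[
r^{-2}\Big(n\,\E\nH{w_1}^2-\int Vu^2\Big)\to\int V\bigg\{\frac{|\nabla u|^2}{d-2}+\frac{(V-\lambda)u^2}d+\frac{2su^2}{d(d-4)}\bigg\}.
\]
\end{lemma}

\begin{proof}
Let $\delta_x=\dist(x,\partial D)$, and call $x\in D$ interior if $\delta_x\ge3\ell$.
The set of the other points has measure $o(1)$.
Put $m_x=(\kappa/n)u(x)G_s\sigma_x$ if $x$ is interior, and $m_x=0$ otherwise.
Then $m_x$ lies in the range of $Q_x$, so $z_x:=Q_xu-m_x$ equals $Q_x(u-m_x)$.

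\step{1. Uniform bounds}
If $x$ is not interior, then $|u|\le C\ell$ on $B(x,\ell)$.
Hence $n\nH{z_x}^2\le Cn\cN_x(u)\le C\e_n$ and $u(x)^2\le C\e_n$.

Let $x$ be interior, and write $(\kappa/n)G_s\sigma_x=h_x-k_x$ on $D$.
Then $(-\Delta+s)k_x=sh_x$, and $k_x$ has the boundary values of $h_x$.
So $k_x=k_x^0+sG_sh_x$, where $|k_x^0|\le Cg(\delta_x)/n$ by the maximum principle.
By (P2), rearrangement and \eqref{eq:eps}, $|G_sh_x|\le C\e_n$.
Since $|u(x)|\le C\delta_x$, we get
\begin{equation}\label{eq:k}
\|k_x\|_\infty\le C\big(g(\delta_x)/n+\e_n\big)\le C,\qquad u(x)^2\|k_x\|_\infty\le C\e_n .
\end{equation}
On $\bar B(x,r)$, we have
\begin{equation}\label{eq:data}
u-m_x=u-u(x)+u(x)k_x .
\end{equation}
The Lipschitz bound gives $\cN_x(u-u(x))\le C(\ell^d+\ell^2/n)$.
Caccioppoli's inequality gives $\cN_x(k_x)\le C\|k_x\|_\infty/n$.
Thus, for all $x\in D$,
\begin{equation}\label{eq:z}
n\nH{z_x}^2\le C\e_n .
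\end{equation}
For interior $x$, the identity $\nH{Q_xu}^2=2\cE_s(u,m_x)-\nH{m_x}^2+\nH{z_x}^2$ becomes
\begin{equation}\label{eq:onebody}
n\nH{Q_xu}^2-\kappa u(x)^2=2\kappa u(x)\big(\sigma_x(u)-u(x)\big)+\kappa u(x)^2\sigma_x(k_x)+n\nH{z_x}^2 .
\end{equation}
Here $|\sigma_x(u)-u(x)|\le r^2\|\Delta u\|_{L^\infty(D)}$.
By \eqref{eq:k} and \eqref{eq:z}, the left-hand side of \eqref{eq:onebody} is $O(\e_n)$ uniformly in $x\in D$.

\step{2. Pointwise limits for $d\ge5$}
Fix a Lebesgue point $x\in D$ of $\Delta u$.
Then $r^{-2}(\sigma_x(u)-u(x))\to\Delta u(x)/(2d)$.

The rescaled kernel $r^{d-2}G_s(x+r\xi,x+r\xi')$ is bounded by $G_\infty(\xi-\xi')$ and converges to it.
Also $k_x^0=O(r^{d-2})$, and $h_x(x+r\xi)=h^\infty_S(\xi)=\min\{1,|\xi|^{2-d}\}$.
By dominated convergence,
\[
r^{-2}\sigma_x(k_x)\to\frac s{(d-2)\omega}\int(h_S^\infty)^2=\frac{2s}{d(d-4)} .
\]

Next, $\|k_x\|_\infty=O(r^2)$.
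So the right-hand side of \eqref{eq:data}, evaluated at $x+r\xi$ and divided by $r$, converges to $\nabla u(x)\cdot\xi$ in $H^1(B(0,2))$.
For $k_x$, this uses Caccioppoli's inequality again.
By Lemma~\ref{lem:blow},
\begin{equation}\label{eq:dipole}
r^{-1}z_x(x+r\xi)\to(\nabla u(x)\cdot\xi)\min\{1,|\xi|^{-d}\}\quad\text{in }\dot H^1,\qquad
r^{-d}\nH{z_x}^2\to\omega|\nabla u(x)|^2 .
\end{equation}
Insert these three limits into \eqref{eq:onebody}, and use $nr^{d-2}\omega=\kappa/(d-2)$.
Integration against $\rho$ and dominated convergence give the stated limit.

\step{3. Bounding $e$}
Write $e=e_1+e_2$, where $e_1=n\,\E m_{X_1}-q$ and $e_2=n\,\E z_{X_1}$.
Let $f_n$ be $Vu$ times the indicator of the interior points.
For $\psi\in\HH$,
\[
\cE_s(e_1,\psi)=\int f_n(x)\big(\sigma_x(\psi)-\psi(x)\big)dx-\int(Vu-f_n)\psi .
\]
The second integral is $o(\ell)\nH\psi$.
By Plancherel's theorem, the first is at most
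\[
Cr\|\nabla\psi\|_2\Big(\int|\hat f_n(\xi)|^2\min\{r|\xi|,(r|\xi|)^{-1}\}^2d\xi\Big)^{1/2}.
\]
This is $o(r)\nH\psi$, because $f_n\to Vu$ in $L^2$.
Hence $\nH{e_1}=o(\ell)$.
By \eqref{eq:avg} and \eqref{eq:z}, $\nH{e_2}^2\le C\e_n$.

Now let $d\ge5$.
By the same two inequalities, the non-interior points contribute $o(r)$ to $\nH{e_2}$.
For interior $x$, let $\bar\psi(x)$ be the mean of $\psi$ on $B(x,2r)$.
Then
\[
\cE_s(z_x,\psi)=\cE_s\big(z_x,\chi_x(\psi-\bar\psi(x))\big)+\bar\psi(x)\,\cE_s(z_x,\chi_x).
\]
By \eqref{eq:z} and Poincar\'e's inequality, the first term is at most $Cr^{d/2}\|\nabla\psi\|_{L^2(B(x,2r))}$.
Its integral against $n\rho$ is $O(r^2)\nH\psi$.
The factor $\cE_s(z_x,\chi_x)$ is $O(r^{d-1})$ uniformly.
It is $o(r^{d-1})$ for almost every $x$, since the limit in \eqref{eq:dipole} is odd and $\chi$ is radial.
As $\|\bar\psi\|_2\le\|\psi\|_2$, the second term contributes $o(nr^{d-1})\nH\psi=o(r)\nH\psi$.
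Thus $\nH{e_2}=o(r)$.
\end{proof}

\subsection{Contribution of pairs of holes}

\begin{lemma}\label{lem:many}
We have $\E\nH{\hat Qv}^2\le C\e_n$.
If $d\ge5$, then
\[
r^{-2}\,\E\nH{\hat Qv}^2\to\Big(\theta_d-\frac1d\Big)\int V^2u^2 .
\]
\end{lemma}

\begin{proof}
Fix $L\ge3$, and write $i\sim j$ if $i\ne j$ and $|X_i-X_j|\le L\ell$.
Then $\Pb(i\sim j\mid X_i)\le C_L\ell^d$.
Constants without the subscript $L$ do not depend on $L$.
Put $\cN_i=\cN_{X_i}$ and
\[
y_{ij}=Q_{K_i\cup K_j}u-w_i-w_j,\qquad Y=\sum_{i<j,\ i\sim j}y_{ij}.
\]
Testing with $u\max\{\chi_{X_i},\chi_{X_j}\}$ shows that $\nH{y_{ij}}^2\le C/n$.
By \eqref{eq:maxp} and \eqref{eq:eps}, $\|y_{ij}\|_\infty\le C$ and $\|y_{ij}\|_2^2\le C\e_n/n$.
Each $y_{ij}$ is orthogonal to $\HH_{K_i\cup K_j}$, hence to $\HH_{\cK_n}$.
Therefore
\begin{equation}\label{eq:split}
\hat Qv=Y+\hat Q(v-Y).
\end{equation}

\step{1. Moments of $Y$}
Expand $\E\nH Y^2$ as a sum over two pairs of indices.
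The terms whose pairs share exactly one index total at most $C_Ln^3\ell^{2d}/n\le C_L\e_n^2$.

For disjoint pairs, take a cutoff $\tilde\chi$ that equals one on $B(0,(L+1)\ell)$ and satisfies $\int\tilde\chi^2+|\nabla\tilde\chi|^2\le C_L/n$.
It is built like $\chi$, with outer radius $2(L+1)\ell$ if $d\ge3$ and $\sqrt\ell$ if $d=2$.
If $1\sim2$, then
\[
|\cE_s(y_{12},\psi)|=|\cE_s(y_{12},\tilde\chi(\cdot-X_1)\psi)|\le Cn^{-1/2}\nH{\tilde\chi(\cdot-X_1)\psi}.
\]
Averaging first over $X_2$ and then over $X_1$, we get $\nH{\E[y_{12};1\sim2]}\le C_L\ell^d/n$.
By independence, the disjoint pairs total at most $C_Ln^2\ell^{2d}\le C_L\e_n^2$.

By Poincar\'e's inequality, the same bounds hold for the cross terms of $\E\|Y\|_2^2$.
Consequently,
\begin{equation}\label{eq:Y}
\E\nH Y^2=\binom n2\E\big[\nH{y_{12}}^2;1\sim2\big]+O_L(\e_n^2)\le C_L\e_n,\qquad
\E\|Y\|_2^2\le C_L\e_n^2 .
\end{equation}

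\step{2. Localizing the remainder}
Let $Y^{(i)}$ be the part of $Y$ formed by the pairs that do not contain $i$.
For each $i$, write $v-Y=v_i+z_i^*$, where
\[
v_i=q-\sum_{j\ne i,\ j\not\sim i}w_j-Y^{(i)},\qquad z_i^*=u-w_i-\sum_{j\sim i}(w_j+y_{ij}).
\]
Consider the connected components $\mathcal C$ of the graph $\sim$.
If $\mathcal C$ is $\{i\}$ or $\{i,j\}$, then $z_i^*=u-Q_Ku$, where $K$ is the union of the holes in $\mathcal C$.
In this case $z_i^*$ vanishes on $K$, and $v_i$ is the same for all $i\in\mathcal C$.

Set $y_{\mathcal C}=v_i$ for these components, and $y_{\mathcal C}=v-Y$ for larger ones.
The functions $y_{\mathcal C}\max_{i\in\mathcal C}\chi_{X_i}$ have disjoint supports, and their sum equals $v-Y$ on $\cK_n$.
By the minimality of $\hat Q(v-Y)$,
\[
\nH{\hat Q(v-Y)}^2\le C\sum_i\cN_i(v_i)+C\sum_{i:\,|\mathcal C(i)|\ge3}\cN_i(z_i^*),
\]
where $\mathcal C(i)$ is the component of $i$.

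Let $D_i$ count the other centers within distance $2L\ell$ of $X_i$.
If $|\mathcal C(i)|\ge3$, then $D_i\ge2$, and \eqref{eq:Nsup} gives $\cN_i(z_i^*)\le CD_i(D_i-1)/n$.
Since $\E D_i(D_i-1)\le C_L(n\ell^d)^2$, we obtain
\begin{equation}\label{eq:patch}
\E\nH{\hat Q(v-Y)}^2\le Cn\,\E\,\cN_1(v_1)+C_L\e_n^2 .
\end{equation}

\step{3. Bounding $\cN_1(v_1)$}
The function $Y^{(1)}$ is independent of $X_1$ and obeys the bounds in \eqref{eq:Y}.
So \eqref{eq:Nmean} gives $n\,\E\,\cN_1(Y^{(1)})\le C_L\e_n^2$.

Given $X_1$, the function $v_1+Y^{(1)}$ is $q$ minus a sum of i.i.d.\ terms.
Its conditional mean is
\[
-e+\bar w/n+(n-1)\,\E[w_2;1\sim2\mid X_1].
\]
By \eqref{eq:Nmean}, the first two terms contribute at most $C(\nH e^2+n^{-2})$ to $n\,\E\,\cN_1$.
By \eqref{eq:Nsup}, $\cN_1(w_2)\le C/n$, so the third contributes at most $C_L(n\ell^d)^2$.

The conditional variance contributes at most $n^2\,\E[\cN_1(w_2);1\not\sim2]$.
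If $1\not\sim2$, then $\cE_s(w_2,\chi_{X_1}^2w_2)=0$.
Caccioppoli's inequality and \eqref{eq:maxp} then give $\cN_1(w_2)\le C\bar h(X_1-X_2)^2/n$.
Inserting these bounds into \eqref{eq:patch}, we find
\begin{equation}\label{eq:rem}
\E\nH{\hat Q(v-Y)}^2\le Cn\int_{|y|>L\ell}\bar h(y)^2dy+C\nH e^2+C_L\e_n^2 .
\end{equation}
With $L=3$, the first assertion follows from \eqref{eq:eps}, \eqref{eq:split}, \eqref{eq:Y}, \eqref{eq:rem} and Lemma~\ref{lem:one}.

\step{4. The limit for $d\ge5$}
By \eqref{eq:rem} and Lemma~\ref{lem:one},
\begin{equation}\label{eq:tail}
\limsup_n\ r^{-2}\,\E\nH{\hat Q(v-Y)}^2\le CL^{4-d}.
\end{equation}
Let $X_1=x\in D$ and $X_2=x+r\xi$.
Apply Lemma~\ref{lem:blow} to each of the three terms of $y_{12}$.
It shows that the bounded quantity $r^{2-d}\nH{y_{12}}^2$ converges to $u(x)^2\Theta(\xi)$.
Moreover, $\rho(\cdot+r\xi)\to\rho$ in $L^1$, and $1\sim2$ means $|\xi|\le2L$.
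Hence \eqref{eq:Y} gives
\begin{equation}\label{eq:pair}
r^{-2}\,\E\nH Y^2\to\frac{\beta^2}2\int\rho^2u^2\int_{|\xi|\le2L}\Theta(\xi)\,d\xi .
\end{equation}

The function in the definition of $\Theta(\xi)$ has the least energy among those equal to $-h^\infty_{S+\xi}$ on $S$ and to $-h_S^\infty$ on $S+\xi$.
Cutting these data off near the two balls shows that $\Theta(\xi)\le C|\xi|^{4-2d}$ for $|\xi|\ge6$.
Also $\Theta$ is bounded, so it is integrable.
Now combine \eqref{eq:split}, \eqref{eq:tail} and \eqref{eq:pair} by the triangle inequality in mean square, and let $L\to\infty$.
Since $\beta\rho=V/((d-2)\omega)$, the limit has the stated form.
\end{proof}

\subsection{From the resolvent to the cluster}\label{sec:proofbias}

Lemmas~\ref{lem:identity}--\ref{lem:many} together give the following expansion.

\begin{proposition}\label{prop:tau}
We have $|\tau_s|\le C\e_n$. If $d\ge5$, then $r^{-2}\tau_s\to a_0+sa_1$, where
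\[
a_0=\int\Big\{\frac{V|\nabla u|^2}{d-2}-\frac{\lambda Vu^2}d+\theta_dV^2u^2\Big\},\qquad
a_1=\frac2{d(d-4)}\int Vu^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Let $\pi_n$ be the mean spectral measure of $\hR$ at $u$, so that $\int F\,d\pi_n=\E\ip u{F(\hR)u}$.
It is a probability measure on $[0,\|G\|]$.
Define the positive measure $d\nu_n=\lambda^2(x-\mu)^2d\pi_n$.
We have $R^s_{\cK_n}=\hR(I+s\hR)^{-1}$ and
\[
(\lambda+s)^2\frac x{1+sx}-(\lambda+s)=\lambda^2(x-\mu)-\frac{s\lambda^2(x-\mu)^2}{1+sx}.
\]
Integrating against $\pi_n$ gives
\begin{equation}\label{eq:moments}
\lambda^2\int(x-\mu)\,d\pi_n=-\tau_0,\qquad \int\frac{d\nu_n}{1+sx}=\frac{\tau_s-\tau_0}s\quad(s=1,2).
\end{equation}
By Proposition~\ref{prop:tau}, the total mass of $\nu_n$ is $O(\e_n)$.

Since $F_1(\mu)=0$ and $F_1'(\mu)=-\lambda^2$, we can write
\[
F_1(x)=-\lambda^2(x-\mu)+\lambda^2(x-\mu)^2\tilde F(x)
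\]
with $\tilde F$ continuous.
From $F_1(0)=0$, we get $\tilde F(0)=-\lambda$.
Thus
\[
\E\ip u{F_1(\hR)u}=\tau_0+\int\tilde F\,d\nu_n=O(\e_n).
\]

If $d\ge5$, the two integrals against $\nu_n$ in \eqref{eq:moments} both equal $r^2a_1+o(r^2)$.
Their difference is $\int x(1+x)^{-1}(1+2x)^{-1}d\nu_n=o(r^2)$.
Hence $r^{-2}\nu_n$ converges weakly to a point mass of size $a_1$ at zero, and
\[
r^{-2}\,\E\ip u{F_1(\hR)u}\to a_0-\lambda a_1 .
\]
The limit is the quadratic form \eqref{eq:B} evaluated at $u$.

By polarization, $\|M_n\|\le C\e_n$, and $r^{-2}M_n\to B$ for $d\ge5$.
Since $\Gamma_n\to I$, the same holds for $B_n$.
\end{proof}

\appendix

\section{Technical proofs}

\subsection{Rescaling a hole, and proof of Lemma~\ref{lem:cap}}\label{app:blow}

\begin{lemma}\label{lem:blow}
Let $d\ge3$ and $s\ge0$, and let $x\in D$ be a Lebesgue point of $A$.
Let $K$ be a compact subset of an open ball $U$.
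Suppose that $y_r(x+r\,\cdot)\to y$ in $H^1(U)$ as $r\to0$.
Let $w_r$ minimize $\cE_s$ among the functions in $\HH$ that equal $y_r$ on $x+rK$.
Let $w$ minimize $\int A(x)\nabla w\cdot\nabla w$ among the functions in $\dot H^1$ that equal $y$ on $K$.
Then $w_r(x+r\,\cdot)\to w$ in $\dot H^1$, and
\[
r^{2-d}\cE_s(w_r)\to\int A(x)\nabla w\cdot\nabla w,\qquad s\,r^{2-d}\|w_r\|_2^2\to0 .
\]
\end{lemma}

\begin{proof}
Use the variable $\xi$ with $x+r\xi\in D$, and keep the names $y_r$ and $w_r$.
The form $r^{2-d}\cE_s$ becomes $\int A_r\nabla w\cdot\nabla w+sr^2w^2$, where $A_r=A(x+r\,\cdot)$ converges to $A(x)$ boundedly and locally in measure.

Take $\zeta\in C_c^\infty(U)$ equal to one near $K$.
For $\psi\in C_c^\infty(\R^d\setminus K)$, the function $\zeta y_r+\psi$ is admissible for small $r$.
Such $\psi$ are dense in the closed subspace of $\dot H^1$ of functions that vanish on $K$.
So the upper limit of the minimal energies is at most the energy of $w$.

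Let $w'$ be a weak limit point of $w_r$ in $\dot H^1$.
Since $w_r-\zeta y_r$ lies in the subspace above, $w'=y$ on $K$.
Also $A_r^{1/2}\nabla w_r\rightharpoonup A(x)^{1/2}\nabla w'$ in $L^2$ along the subsequence.
Lower semicontinuity and the uniqueness of the minimizer give $w'=w$.
They also give the convergence of $\|A_r^{1/2}\nabla w_r\|_2$ and the vanishing of the zero-order term.
Thus $A_r^{1/2}\nabla w_r$ converges strongly, and so does $\nabla w_r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
For $d\ge3$, the point $X_1$ is a.s.\ a Lebesgue point of $A$.
Apply Lemma~\ref{lem:blow} with $s=0$, $y_r=1$ and $K=S_1$.

Let $d=2$.
By \eqref{eq:trunc}, $\capa(K_1)$ agrees with the capacity of $K_1$ relative to $B(X_1,t')$ up to a factor $1+o(1)$.
By continuity, replacing $A$ with $A(X_1)$ on this ball costs another such factor.
A linear change of variables turns the energy into $\sqrt{\det A(X_1)}$ times the Dirichlet integral, and the ball into an ellipse between two disks of radii comparable to $t'$.
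For a fixed non-polar compact set scaled by $r$, the classical condenser capacity in such a disk is $(2\pi+o(1))/\log(t'/r)$.
For a polar set it is zero.
Since $t'=1/n$, we have $\log(t'/r)\sim\log(1/r)\sim n/\beta$, and the claim follows.
\end{proof}

\subsection{A double eigenvalue that is split by the bias}\label{app:example}

Let $d\ge5$ and $D=(0,1)\times(0,a)\times(0,1/10)^{d-2}$.
For small $t\ne0$, take
\[
V(x)=1+tW(x_1),\qquad W(x_1)=\cos2\pi x_1+\cos4\pi x_1 .
\]
This corresponds to $\kappa=\int_DV$ and $\rho=V/\kappa$.

Let $\psi_1,\psi_2$ be the first two normalized Dirichlet eigenfunctions of $-\partial_1^2+V$ on $(0,1)$, with eigenvalues $e_1<e_2$.
Choose $a$ so that $3\pi^2/a^2=e_2-e_1$; then $a=1+O(t)$.
The second eigenvalue $\lambda$ of $H$ is double.
Its eigenfunctions are proportional to $\psi_1(x_1)\sin(2\pi x_2/a)$ and $\psi_2(x_1)\sin(\pi x_2/a)$, each multiplied by the ground state in the other variables.
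By orthogonality in $x_2$, the matrix $B$ is diagonal in this basis.

Integration by parts gives $\int V|\nabla\phi|^2=\int(\tfrac12\Delta V+V(\lambda-V))\phi^2$ for both eigenfunctions.
Hence, for constants $c_1,c_2$ depending only on $d$,
\[
B_{11}-B_{22}=\int_0^1\Big(\frac{V''}{2(d-2)}+c_1\lambda V+c_2V^2\Big)(\psi_1^2-\psi_2^2)\,dx_1 .
\]
The function $\psi_1^2-\psi_2^2$ has integral zero and equals $\cos4\pi x_1-\cos2\pi x_1+O(t)$.
The leading part is orthogonal to $W$, and its inner product with $W''$ is $-6\pi^2$.
Therefore
\[
B_{11}-B_{22}=-\frac{3\pi^2t}{d-2}+O(t^2),
\]
which is non-zero for small $t\ne0$.

\section*{References}
\addcontentsline{toc}{section}{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Anderson, T. W. (1963). Asymptotic theory for principal component analysis. \emph{Ann. Math. Statist.} 34, 122--148.

Bae, E. and Polonik, W. (2026). First-order asymptotic expansions for spectral convergence of normalized graph Laplacians constructed from samples on manifolds. arXiv:2611.13623.

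Biskup, M. and Fukushima, R. (2026). Eigenvalue fluctuations for the crushed ice problem. arXiv:2610.18013.

Biskup, M., Fukushima, R. and K\"onig, W. (2016). Eigenvalue fluctuations for lattice Anderson Hamiltonians. \emph{SIAM J. Math. Anal.} 48, 2674--2700.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

Cioranescu, D. and Murat, F. (1982). Un terme \'etrange venu d'ailleurs. \emph{Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar}, Vol.~II. Pitman, 98--138.

des Cloizeaux, J. (1960). Extension d'une formule de Lagrange \`a des probl\`emes de valeurs propres. \emph{Nuclear Phys.} 20, 321--346.

Figari, R., Orlandi, E. and Teta, S. (1985). The Laplacian in regions with many small obstacles: fluctuations around the limit operator. \emph{J. Statist. Phys.} 41, 465--487.

Flucher, M. (1995). Approximation of Dirichlet eigenvalues on domains with small holes. \emph{J. Math. Anal. Appl.} 193, 169--199.

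Fukushima, M., Oshima, Y. and Takeda, M. (2011). \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter.

Gilbarg, D. and Trudinger, N. S. (2001). \emph{Elliptic Partial Differential Equations of Second Order}. Springer.

H\"ofer, R. M. and Vel\'azquez, J. J. L. (2018). The method of reflections, homogenization and screening for Poisson and Stokes equations in perforated domains. \emph{Arch. Ration. Mech. Anal.} 227, 1165--1221.

Kac, M. (1974). Probabilistic methods in some problems of scattering theory. \emph{Rocky Mountain J. Math.} 4, 511--537.

Littman, W., Stampacchia, G. and Weinberger, H. F. (1963). Regular points for elliptic equations with discontinuous coefficients. \emph{Ann. Scuola Norm. Sup. Pisa} 17, 43--77.

Marchenko, V. A. and Khruslov, E. Ya. (2006). \emph{Homogenization of Partial Differential Equations}. Birkh\"auser.

Mathias, R. (1998). Quadratic residual bounds for the Hermitian eigenvalue problem. \emph{SIAM J. Matrix Anal. Appl.} 19, 541--550.

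Ozawa, S. (1990). Fluctuation of spectra in random media II. \emph{Osaka J. Math.} 27, 17--66.

Papanicolaou, G. C. and Varadhan, S. R. S. (1980). Diffusion in regions with many small holes. \emph{Stochastic Differential Systems}, Lecture Notes in Control and Information Sciences 25. Springer, 190--206.

Rauch, J. and Taylor, M. (1975). Potential and scattering theory on wildly perturbed domains. \emph{J. Funct. Anal.} 18, 27--59.

\endgroup

\end{document}
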